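\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sgn}{\mathrm{sgn}\,}

\title{Multi-time antithetic inequalities for two-dimensional solvable chaos on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study joint moments of arbitrarily many iterates of the map $z\mapsto z^k$ on the unit circle. We first find the sign of every lagged covariance between powers of the components $x_t$ and $y_t$, which decides both conjectures of Sato and Umeno. For even $k$ we then prove that the mean of $\prod_t|y_t|^{a_t}$ is at most the product of the means whenever the exponents lie in $\{0\}\cup[2,4]\cup[6,8]\cup\cdots$. No further exponent can be added to this set, and the inequality is reversed on $[0,2]$. The upper bound extends to wide classes of convex functions, with an explicit exponential gain. As a consequence, we prove the conjecture of Aistleitner, Gantert, Kabluchko, Prochno and Ramanan on the negative large deviations of lacunary cosine sums.
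\end{abstract}

\section{Introduction}

Chaotic maps with closed-form orbits can supply sample points for Monte Carlo integration~\cite{Umeno}, and the quality of the samples depends on their correlations. For the Chebyshev maps, Adler and Rivlin proved mixing~\cite{Adler}, and Geisel and Fairen computed characteristic functions~\cite{Geisel}. Beck described the higher-order correlations through Diophantine equations~\cite{Beck}. Yan and Beck extended this description to shifted maps~\cite{Yan}.

Sato and Umeno~\cite{Sato} studied the two-dimensional orbit $x_t=\cos(k^t\theta)$, $y_t=\sin(k^t\theta)$. They obtained the signs of the simultaneous covariances and of the lagged covariances of $x$ with $x$. From numerical results for $k=2$, they conjectured that
\begin{align}
\Cov[x_p^m,y_q^l]&\le0,\label{C1}\\
\Cov[y_p^m,y_q^l]&\le0\label{C2}
\end{align}
for $p\ne q$ and all non-negative integers $m,l$. They proposed $y_0,y_1,\ldots$ as an antithetic sequence in the sense of Hammersley and Morton~\cite{Hammersley}.

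Inequalities for two times control a variance. Exponential tail bounds require inequalities for many times. Lower bounds of this kind are known: a product of functions with non-negative Fourier coefficients has at least the mean it would have under independence, as Bonami et al.\ used for Riesz products~\cite{Bonami}. For $k=2$ and equal exponents, the growth of the moments of $\prod_t|y_t|$ is studied in the theory of the Thue--Morse sequence~\cite{Fouvry,AHL,MMR}. Aistleitner et al.~\cite{AGKPR} showed that large positive deviations of $\sum_t x_t$ are exponentially more likely than under independence. For even $k$ they conjectured the opposite for negative deviations, and proved this only in a neighborhood of zero.

Our main result is an upper bound by the independent model. For even $k$ and every $n$,
\begin{equation}
\av{\prod_{t=0}^{n}|y_t|^{a_t}}\le\prod_{t=0}^{n}\av{|y_t|^{a_t}}
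\qquad(a_0,\ldots,a_n\in\mathcal A),
\label{sine}
\end{equation}
where $\av{\cdot}$ is the mean over a uniform $\theta$ and
\[
\mathcal A=\{0\}\cup[2,4]\cup[6,8]\cup[10,12]\cup\cdots .
\]
This is a special case of Eq.~(\ref{main}) below, which treats general convex factors. We use the standard idea of a cone of functions preserved by a transfer operator (see, e.g., \cite{Liverani}). Here the cone contains majorants of the weighted densities, and it need not contain the densities themselves.

Sec.~\ref{sec:map} sets up the transfer operator. In Sec.~\ref{sec:two} we decide Eqs.~(\ref{C1}) and (\ref{C2}). Sec.~\ref{sec:multi} proves the multi-time upper bound, and Sec.~\ref{sec:frac} proves its reversal for small exponents. Sec.~\ref{sec:mc} treats Monte Carlo sums and large deviations. The theorems are collected in Sec.~\ref{sec:conc}.

\section{Solvable chaos and its transfer operator}
\label{sec:map}

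Fix an integer $k\ge2$. The map $z_{t+1}=z_t^k$, with $z_t=x_t+\sqrt{-1}y_t$ on the unit circle, has the solution $\theta_t=k^t\theta$ for the argument of $z_t$. We take $\theta$ uniform on $[0,2\pi)$, so that the orbit is stationary. By ergodicity, each mean below is also a time average for almost every $\theta$.

We measure the size of $y=\sin\theta$ in one of two coordinates,
\[
v(\theta)=\sin^2\theta,\qquad s(\theta)=\frac2\pi\arcsin|\sin\theta| .
\]
The letter $\xi$ stands for either of them, and $\xi_t=\xi(\theta_t)$. For $k=2$, $v_t$ is an orbit of the logistic map and $s_t$ is an orbit of the tent map. Both coordinates are even and $\pi$-periodic, increase from $0$ to $1$ on $[0,\pi/2]$, and satisfy $\xi(\theta+\pi/2)=1-\xi(\theta)$. The law of $s$ is uniform and that of $v$ is the arcsine law. Both laws are symmetric about $1/2$. For a function $f$ on $[0,1]$ we write $\av f=\av{f(\xi)}$.

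For an integer $K\ge1$, define $L_K$ on $C[0,1]$ by
\begin{equation}
(L_Kf)(\xi(\theta))=\frac1K\sum_{j=0}^{K-1}f\Bigl(\xi\Bigl(\frac{\theta+j\pi}{K}\Bigr)\Bigr).
\label{L}
\end{equation}
The right-hand side is even and $\pi$-periodic in $\theta$, so the definition is consistent. The operator $L_K$ preserves order and constants, and $L_KL_J=L_{KJ}$. A change of variables gives
\begin{equation}
\av{f(\xi(\theta))\,G(K\theta)}=\av{(L_Kf)(\xi(\theta))\,G(\theta)}
\label{dual}
\end{equation}
for every bounded measurable $\pi$-periodic $G$. In particular $\av{L_Kf}=\av f$. Repeated use of Eq.~(\ref{dual}) yields
\begin{equation}
\av{h_0(\xi_0)\,g(\xi_n)\prod_{t=0}^{n-1}f_t(\xi_t)}=\av{h_ng},
\qquad h_{t+1}=L_k(f_th_t).
\label{rec}
\end{equation}
We also use Chebyshev's integral inequality: $\av{hg}\le\av h\av g$ if $h$ is non-increasing and $g$ is non-decreasing. It is strict when both functions are continuous and non-constant.

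We need to know the shape of $L_Kf$. For $\xi=s$ and even $K$, Eq.~(\ref{L}) reads
\begin{equation}
(L_Kf)(w)=\frac1K\sum_{j=0}^{K/2-1}\Bigl[f\Bigl(\frac{2j+w}K\Bigr)+f\Bigl(\frac{2j+2-w}K\Bigr)\Bigr].
\label{tent}
\end{equation}
If $f$ is convex, each bracket is convex on $[0,2]$ and symmetric about $w=1$. Hence $L_Kf$ is convex and non-increasing on $[0,1]$.

For $\xi=v$, let $f$ be smooth on $(0,1)$. Then for all $K,r\ge1$ and $0<w<1$, there is $\zeta\in(0,1)$ such that
\begin{equation}
(L_Kf)^{(r)}(w)=\frac{(r-1)!}{K\,(rK-1)!}\,\frac{f^{(rK)}(\zeta)}{\kappa^r},
\qquad\kappa=(-1)^{K-1}4^{K-1}.
\label{der}
\end{equation}
To prove this, write $\sin^2K\theta=R(\sin^2\theta)$. The polynomial $R$ has degree $K$ and leading coefficient $\kappa$. The equation $R=w$ has $K$ distinct roots $w_1,\ldots,w_K$ in $(0,1)$, and $K(L_Kf)(w)=\sum_jf(w_j)$. For a polynomial $f$, this sum equals
\[
\frac1{2\pi\sqrt{-1}}\oint\frac{f(\omega)R'(\omega)}{R(\omega)-w}\,d\omega
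\]
on a large circle. We differentiate in $w$, integrate by parts, and differentiate $r-1$ more times. The result is
\[
K(L_Kf)^{(r)}(w)=\frac{(r-1)!}{2\pi\sqrt{-1}}\oint\frac{f'(\omega)\,d\omega}{(R(\omega)-w)^r}
=\frac{(r-1)!}{\kappa^r}\,D,
\]
where $D$ is the divided difference of $f'$ at the nodes $w_j$, each repeated $r$ times. The first and last expressions depend only on $f',\ldots,f^{(r)}$ at the nodes. By Hermite interpolation they agree for every smooth $f$. The classical mean value theorem for divided differences~\cite{deBoor} gives $D=f^{(rK)}(\zeta)/(rK-1)!$, and Eq.~(\ref{der}) follows.

Put $u=1-v=x^2$. Let $\mathcal P$ be the set of power series in $u$ whose coefficients are non-negative and summable. By Eq.~(\ref{der}), $(-1)^r(L_Ku^i)^{(r)}$ is non-negative for all $r$ and vanishes when $rK>i$. Thus $L_Ku^i$ is a polynomial in $u$ with non-negative coefficients. Their sum, which is the value at $u=1$, is at most $1$. Therefore
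\begin{equation}
L_K\mathcal P\subset\mathcal P\quad(K\ge1),\qquad L_Ku=\tfrac12\quad(K\ge2).
\label{P}
\end{equation}

\section{Two-time covariance with lags}
\label{sec:two}

Write $W_t^\epsilon=\cos(\theta_t-\epsilon\pi/2)$, so that $W_t^0=x_t$ and $W_t^1=y_t$. For a lag $\tau\ge0$ and $\epsilon,\epsilon'\in\{0,1\}$, set
\[
K=k^\tau,\qquad d=K\epsilon-\epsilon' .
\]
As in \cite{Geisel,Sato}, we expand $\cos^m\theta=\sum_jc_m(j)e^{\sqrt{-1}j\theta}$. Here $c_m(j)=2^{-m}\binom{m}{(m+j)/2}$ if $|j|\le m$ and $j\equiv m\pmod2$, and $c_m(j)=0$ otherwise. For integers $m,l\ge1$, orthogonality gives
\begin{equation}
\Cov[(W_0^\epsilon)^m,(W_\tau^{\epsilon'})^l]=2\sum_{j\ge1}c_m(jK)\,c_l(j)\cos\frac{jd\pi}2 .
\label{fourier}
\end{equation}
Let $j_0=1$ for odd $l$ and $j_0=2$ for even $l$. Only $j=j_0,j_0+2,\ldots$ can contribute. All weights $c_m(jK)c_l(j)$ vanish unless
\begin{equation}
m\ge j_0K\quad\text{and}\quad m\equiv lK\pmod2 .
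\label{res}
\end{equation}
Under Eq.~(\ref{res}), the first weight is positive and the weights decrease strictly until they vanish. Each step $j\to j+2$ multiplies the cosine by $(-1)^d$. The sum therefore has terms of one sign, or alternating terms of decreasing size. In either case its first term decides the sign:
\begin{equation}
\sgn\Cov[(W_0^\epsilon)^m,(W_\tau^{\epsilon'})^l]=
\begin{cases}\cos(j_0d\pi/2)&\text{if Eq.~(\ref{res}) holds},\\0&\text{otherwise}.\end{cases}
\label{sign}
\end{equation}
Under Eq.~(\ref{res}) the signs are as follows.
\[
\begin{array}{c|cccc}
 &[x_0^m,x_\tau^l]&[x_0^m,y_\tau^l]&[y_0^m,x_\tau^l]&[y_0^m,y_\tau^l]\\\hline
l\text{ even}&+1&-1&(-1)^K&(-1)^{K-1}\\
l\text{ odd}&+1&0&\cos(K\pi/2)&\sin(K\pi/2)
\end{array}
\]
Hence Eq.~(\ref{C1}) holds for all $m,l$ if and only if $p<q$ or $k$ is odd. Eq.~(\ref{C2}) holds for all $m,l$ if and only if $k$ is even. Two counterexamples are $\Cov[y_0^4,x_1^2]=1/32$ for $k=2$ and $\Cov[y_0^6,y_1^2]=1/128$ for $k=3$. The numerical tests in \cite{Sato} used $k=2$ and $p<q$, where both conjectures are true. Odd exponents can also contribute, although the formulas of \cite{Sato} set these cases to zero. For example, $\Cov[x_0^2,x_1]=1/4$ for $k=2$.

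For real exponents $a,b>0$ we have
\begin{equation}
\sgn\Cov[\,|W_0^\epsilon|^a,|W_\tau^{\epsilon'}|^b\,]=(-1)^d\,\sgn\binom{a/2}{K}.
\label{real}
\end{equation}
Indeed, let $f$ be $(1-v)^{a/2}$ for $\epsilon=0$ and $v^{a/2}$ for $\epsilon=1$. By Eq.~(\ref{der}), $(L_Kf)'$ has the constant sign $-(-1)^{K\epsilon}\sgn\binom{a/2}K$. The second variable is a strictly monotone function of $v_\tau$, whose derivative has the sign $-(-1)^{\epsilon'}$. Eq.~(\ref{dual}) and Chebyshev's inequality then give Eq.~(\ref{real}).

\section{Multi-time higher order covariance}
\label{sec:multi}

In this section $k$ is even. We cannot simply iterate the two-time inequality, because a product over the past may be positively correlated with the next value. For $k=2$, for instance, $L_2v^2=(2-v)/4$ and $L_2(v(2-v)/4)=(2+v)/16$. This gives $\Cov[y_0^4y_1^2,y_2^2]=1/128>0$.

Let us call $f\in C[0,1]$ \emph{admissible} if it is non-negative, non-decreasing and convex, and if $L_Kf$ is non-increasing and convex for every even $K$. Eqs.~(\ref{tent}) and (\ref{der}) provide two families.
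\begin{itemize}
\item[(a)] For $\xi=s$, every continuous, non-negative, non-decreasing convex function is admissible.
\item[(b)] For $\xi=v$, a continuous $f$ is admissible if it is smooth on $(0,1)$ and $f,f',f'',f^{(4)},f^{(6)},\ldots$ are all non-negative there.
\end{itemize}
Let $\mathcal C$ be the convex cone of continuous $H\ge0$ such that $L_KH$ is non-increasing and convex for $K=1$ and for every even $K$. It contains the non-negative constants and $L_kf$ for every admissible $f$. It is preserved by $L_k$ and by $H\mapsto H-H(1)$. For $\xi=v$ it contains $\mathcal P$, by Eq.~(\ref{P}).

We claim that for $H\in\mathcal C$, admissible $f_0,\ldots,f_{n-1}$, and any non-decreasing $g:[0,1]\to[0,\infty)$,
\begin{equation}
\av{H(\xi_0)\,g(\xi_n)\prod_{t=0}^{n-1}f_t(\xi_t)}\le\av H\av g\prod_{t=0}^{n-1}\av{f_t}.
\label{main}
\end{equation}

The proof rests on a pointwise bound. Let $F$ and $G$ be continuous, non-decreasing and convex on $[0,1]$, with $F(0)=G(0)=0$. Then
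\begin{equation}
\frac{G(1-w)F(w)+G(w)F(1-w)}2\le\av G\,\frac{\av F+F(1/2)}2\qquad(0\le w\le1).
\label{key}
\end{equation}
Both sides are bilinear. The piecewise linear interpolants of $F$ and $G$ converge uniformly, and they are non-negative combinations of the functions $(w-c)_+$ with $0\le c<1$. It is therefore enough to take $G(w)=(w-b)_+$ and $F(w)=(w-c)_+$. For these functions,
\begin{equation}
\av F\ge\frac{(1-c)^2}2\ge F(1/2),\qquad\av G\ge\frac{(1-b)^2}2\ge G(1/2).
\label{hinge}
\end{equation}
The second inequality in each chain is elementary, and the first is an equality for $\xi=s$. For $\xi=v$, the mean $\av F$ is the average of $[F(v)+F(1-v)]/2$ over $s\in[1/2,1]$. On that interval $v=\sin^2(\pi s/2)\ge s$, and $F(w)+F(1-w)$ is non-decreasing. So the arcsine mean is at least the uniform mean, which proves Eq.~(\ref{hinge}).

Suppose that both products on the left of Eq.~(\ref{key}) are positive. Then $b,c<1/2$, and the left-hand side equals
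\[
w(1-w)-\frac{b+c}2+bc\le\Bigl(\frac12-b\Bigr)\Bigl(\frac12-c\Bigr)\le\av GF(1/2).
\]
This suffices because $F(1/2)\le\av F$. Suppose next that exactly one product is positive. Its two factors have the sum $1-b-c\le(1-b)(1-c)$. The left-hand side is then at most
\[
\frac{(1-b)^2(1-c)^2}{8}\le\frac{\av G\av F}2,
\]
which also suffices. If neither product is positive, the left-hand side is zero. This proves Eq.~(\ref{key}).

Now let $H\in\mathcal C$ and let $f$ be admissible. Put
\[
H^\circ=H-H(1),\qquad f^\circ=f-f(0),\qquad\Delta=\frac{\av f-f(1/2)}2 .
\]
Jensen's inequality gives $\Delta\ge0$, and clearly $\Delta\le\av{f^\circ}$. Take $F=f^\circ$ and $G(w)=H^\circ(1-w)$, so that $\av G=\av{H^\circ}$ by symmetry. At $w=\xi(\theta/2)$, the left-hand side of Eq.~(\ref{key}) is $L_2(H^\circ f^\circ)(\xi(\theta))$. Since $L_k=L_{k/2}L_2$, we obtain
\[
L_k(H^\circ f^\circ)\le\av{H^\circ}(\av{f^\circ}-\Delta)
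\]
everywhere. From $Hf=H(1)f+f(0)H^\circ+H^\circ f^\circ$ it follows that
\begin{equation}
L_k(Hf)\le\Phi_fH:=H(1)L_kf+f(0)L_kH^\circ+\av{H^\circ}(\av{f^\circ}-\Delta).
\label{Phi}
\end{equation}
Each of the three terms belongs to $\mathcal C$. Taking means, we find
\begin{equation}
\Phi_fH\in\mathcal C,\qquad\av{\Phi_fH}=\av H\av f-\Delta\av{H^\circ}\le\av H\av f .
\label{mass}
\end{equation}
Set $H_0=h_0=H$ and $H_{t+1}=\Phi_{f_t}H_t$. By induction, the functions in Eq.~(\ref{rec}) satisfy $h_t\le H_t$. As $H_n$ is non-increasing,
\[
\av{h_ng}\le\av{H_ng}\le\av{H_n}\av g\le\av H\av g\prod_{t=0}^{n-1}\av{f_t}.
\]
This completes the proof of Eq.~(\ref{main}).

When all factors are equal, the loss in Eq.~(\ref{mass}) accumulates. For an admissible $f$ with $\av f>0$, define
\begin{equation}
\delta=\frac12\Bigl(1-\frac{f(1/2)}{\av f}\Bigr),\qquad\eta=1-\frac{(L_kf)(1)}{\av f}.
\label{de}
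\end{equation}
Then $0\le\delta\le1/2$, $0\le\eta\le1$, and
\begin{equation}
\av{\prod_{t=0}^{n-1}f(\xi_t)}\le(1-\delta\eta)^{\lfloor n/2\rfloor}\av f^n .
\label{gain}
\end{equation}
To see this, normalize $\av f=1$ and start from $H_0=1$. Put $\sigma_t=\av{H_t}$ and $\beta_t=\av{H_t^\circ}$. Eq.~(\ref{mass}) gives $\sigma_{t+1}=\sigma_t-\delta\beta_t$. In Eq.~(\ref{Phi}), the first term contributes $\eta H_t(1)$ to $\beta_{t+1}$, and the other terms contribute non-negative amounts. Thus $\beta_{t+1}\ge\eta(\sigma_t-\beta_t)$, and
\[
\sigma_{t+2}=\sigma_t-\delta(\beta_t+\beta_{t+1})\le(1-\delta\eta)\sigma_t .
\]
The left-hand side of Eq.~(\ref{gain}) is at most $\sigma_n$, and $\sigma_t$ is non-increasing. This proves Eq.~(\ref{gain}).

There are only two possibilities. If $L_kf$ is constant, every $h_t$ is constant, and the mean of the product equals $\av f^n$ for all $n$. Otherwise $\eta>0$. In that case $f$ is not affine, since $L_2$ sends affine functions to constants. Jensen's inequality is then strict, so $\delta>0$ and the gain is exponential.

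Next, let us specialize to $|y|^a=v^\alpha$ with $\alpha=a/2$. Suppose $2j-1\le\alpha\le2j$ for an integer $j\ge1$. The product $\alpha(\alpha-1)\cdots(\alpha-2i+1)$ then consists of non-negative factors and an even number of non-positive ones. So $v^\alpha$ belongs to family (b) for every $a\in\mathcal A$, and Eq.~(\ref{sine}) follows from Eq.~(\ref{main}).

The set $\mathcal A$ cannot be enlarged. If $a>0$ is not in $\mathcal A$, then $2j<\alpha<2j+1$ for some integer $j\ge0$. We have $\binom\alpha K<0$ for every even $K\ge2j+2$. Eq.~(\ref{real}) gives $\Cov[|y_0|^a,y_\tau^2]>0$ as soon as $\tau\ge1$ and $k^\tau\ge2j+2$.

Equality holds in Eq.~(\ref{sine}) exactly when
\begin{equation}
a_t/2\ \text{ is an integer smaller than }\ k^{t'-t}
\label{eq}
\end{equation}
for each pair $t<t'$ of consecutive times with non-zero exponents. Indeed, by Eq.~(\ref{der}), $L_Kv^\alpha$ is constant if and only if $\alpha$ is an integer smaller than $K$. Under Eq.~(\ref{eq}), $h_t$ is constant at all these times, and the mean factorizes. Otherwise, take the first pair that violates Eq.~(\ref{eq}). Then $H=h_{t'}$ is a non-constant element of $\mathcal C$, and we restart the induction from it with $f=v^{a_{t'}/2}$. Chebyshev's inequality gives $\av{L_k(Hf)}<\av H\av f$. Hence either $\av{\Phi_fH}<\av H\av f$, or Eq.~(\ref{Phi}) is strict on an interval. The remaining factors are positive almost everywhere, so Eq.~(\ref{sine}) is strict in both cases.

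The weight $H$ gives a multi-time form of Eq.~(\ref{C1}). For non-negative integers $b_t$, exponents $a_t\in\mathcal A$ and $0\le p\le n$,
\begin{equation}
\av{\prod_{t=0}^px_t^{2b_t}\prod_{t=p}^n|y_t|^{a_t}}\le\av{\prod_{t=0}^px_t^{2b_t}}\prod_{t=p}^n\av{|y_t|^{a_t}}.
\label{mixed}
\end{equation}
For the proof, apply Eq.~(\ref{dual}) to the first $p$ steps. The cosine factors become the weight $H=u^{b_p}L_k(u^{b_{p-1}}\cdots L_k(u^{b_0}))$, which lies in $\mathcal P\subset\mathcal C$.

The absolute values in Eq.~(\ref{sine}) cannot be dropped. For $k=2$, the trigonometric polynomial $y_0^2y_1y_2$ has degree $8$ and mean $-1/8$. Therefore $\av{y_0^2y_1y_2\,y_4^2y_5y_6}=1/64$, whereas the product of the six means is zero.

\section{Multi-time covariance of fractional order}
\label{sec:frac}

In this section $k\ge2$ is arbitrary and $\xi=v$. Let $\mathcal B$ be the cone of functions
\[
c_0+\sum_{i\ge1}c_i(1-u^i),\qquad c_i\ge0,\quad\sum_ic_i<\infty .
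\]
These are the non-negative functions of the form $C-P$ with a constant $C$ and $P\in\mathcal P$. Eq.~(\ref{P}) shows that $L_k\mathcal B\subset\mathcal B$. By the binomial series, $v^\alpha\in\mathcal B$ for $0\le\alpha\le1$. We prove that
\begin{equation}
\av{\prod_{t=0}^nf_t(v_t)}\ge\prod_{t=0}^n\av{f_t}\qquad(f_0,\ldots,f_n\in\mathcal B).
\label{rev}
\end{equation}
In particular, Eq.~(\ref{sine}) is reversed when all $a_t$ lie in $[0,2]$. For $k=2$ this interval is maximal, since Eq.~(\ref{real}) gives $\Cov[|y_0|^a,y_1^2]<0$ for $a>2$.

It suffices to find, for any $F,G\in\mathcal B$, a function $B\in\mathcal B$ such that
\begin{equation}
B\le L_k(FG),\qquad\av B\ge\av F\av G .
\label{minor}
\end{equation}
Induction in Eq.~(\ref{rec}) then bounds each $h_t$ from below by an element of $\mathcal B$ with mean at least $\av{f_0}\cdots\av{f_{t-1}}$, and Eq.~(\ref{rev}) follows.

If $F$ or $G$ is constant, we take $B=L_k(FG)$. By bilinearity, it remains to treat $F=1-u^i$ and $G=1-u^j$ with $i\ge j\ge1$. The functions $B$ constructed for these pairs lie between $0$ and $1$, so the double series for general $F,G$ converges in $\mathcal B$. Write
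\[
\mu_i=\av{u^i}=\prod_{l=1}^i\frac{2l-1}{2l}.
\]
We shall find $Q\in\mathcal P$ with
\begin{equation}
u^i(1-u^j)\le Q\le\tfrac12,\qquad\av Q\le\mu_i(1-\mu_j).
\label{Q}
\end{equation}
Given $Q$, put $B=1-L_k(u^j+Q)$. Since $L_ku^j\le L_ku=1/2$, we have $B\ge0$, and hence $B\in\mathcal B$. The identity $FG=1-u^j-u^i(1-u^j)$ gives $B\le L_k(FG)$. Finally, $\av B\ge(1-\mu_i)(1-\mu_j)$. Thus Eq.~(\ref{Q}) implies Eq.~(\ref{minor}).

For $j=1$ we take the constant $Q=\mu_i/2$. From $(2l-1)/(2l)\ge l/(l+1)$ we get $\mu_i\ge1/(i+1)$. Hence
\[
u^i(1-u)\le\frac1{i+1}\Bigl(\frac i{i+1}\Bigr)^i\le\frac1{2(i+1)}\le\frac{\mu_i}2 ,
\]
and Eq.~(\ref{Q}) holds because $\mu_1=1/2$.

For $j\ge2$ we put $p=\lfloor i/2\rfloor\ge1$ and $Q=\frac2{3\sqrt3}u^p$. The maximum of $w(1-w^2)$ on $[0,1]$ is $2/(3\sqrt3)<1/2$, so
\[
u^i(1-u^j)\le u^p\,u^{i/2}(1-u^i)\le Q\le\tfrac12 .
\]
The sequence $\mu_p/\mu_{2p+1}$ equals $8/5$ at $p=1$. It decreases, since the quotient of consecutive terms is
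\[
\frac{(4p+2)(4p+6)}{(4p+3)(4p+5)}<1 .
\]
Using $\mu_{2p+1}\le\mu_i$ and $\mu_j\le3/8$, we conclude that
\[
\av Q\le\frac{16}{15\sqrt3}\,\mu_i<\frac58\,\mu_i\le\mu_i(1-\mu_j).
\]
This establishes Eq.~(\ref{Q}), and with it Eq.~(\ref{rev}).

\section{Monte Carlo sums and large deviations}
\label{sec:mc}

Let $k$ be even. For $\xi=s$, let the integrand $\varphi$ be any continuous, non-negative, non-decreasing convex function. For $\xi=v$, let it be a power series in $v$ with non-negative summable coefficients. In both cases the powers $\varphi^j$ and the exponentials $e^{\lambda\varphi}$, $\lambda>0$, are admissible.

Put $\Sigma_n=\sum_{t=0}^{n-1}\varphi(\xi_t)$, and let $\widetilde\Sigma_n$ be the corresponding sum of independent samples. Expanding the power and applying Eq.~(\ref{main}) to each term, we get
\begin{equation}
\av{\Sigma_n^j}\le\av{\widetilde\Sigma_n^j}\qquad(j,n\ge1).
\label{mom}
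\end{equation}
The means agree, so the variance never exceeds that of independent sampling. Product inequalities also yield Chernoff bounds in the standard way (cf.\ \cite{PS}). Markov's inequality and Eq.~(\ref{gain}) give
\begin{equation}
\Pr[\Sigma_n\ge n\rho]\le(1-\delta\eta)^{\lfloor n/2\rfloor}\Bigl(e^{-\lambda\rho}\av{e^{\lambda\varphi}}\Bigr)^n,
\label{tail}
\end{equation}
where $\delta$ and $\eta$ are computed from Eq.~(\ref{de}) with $f=e^{\lambda\varphi}$. The last factor is the Chernoff bound for independent samples.

We have $\delta\eta>0$ whenever $\varphi$ is not constant, because $L_kf$ is then not constant. For $\xi=v$, this follows from Eq.~(\ref{der}) and $f^{(k)}>0$. For $\xi=s$, a constant $L_kf$ would make every bracket in Eq.~(\ref{tent}) constant. Then $f$ would be affine on each interval $[2j/k,(2j+2)/k]$. But the exponential of a convex function is affine on an interval only if it is constant there.

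Finally, let us consider the lacunary sum $S_n=\sum_{t=0}^{n-1}\cos(k^t\theta)$. Set
\[
M(\lambda)=\av{e^{\lambda x}}=J_0(\sqrt{-1}\lambda),\qquad
\widetilde I(\rho)=\sup_{\lambda\in\mathbb R}[\lambda\rho-\log M(\lambda)],
\]
where $J_0$ is the Bessel function. Thus $\widetilde I$ is the rate function for independent summands. Theorem B of \cite{AGKPR} includes the following statements for every $k\ge2$. The limit $\Lambda_k(\lambda)=\lim_n\frac1n\log\av{e^{\lambda S_n}}$ exists. The averages $S_n/n$ satisfy a large deviation principle with rate function $I_k(\rho)=\sup_\lambda[\lambda\rho-\Lambda_k(\lambda)]$. Moreover, $I_k<\widetilde I$ on $(0,1)$.

For odd $k$ the law of $S_n$ is symmetric, so $I_k<\widetilde I$ on $(-1,0)$ as well. The remaining assertion of Conjecture 2.2 in \cite{AGKPR} is
\begin{equation}
I_k(\rho)>\widetilde I(\rho)\qquad(k\text{ even},\ -1<\rho<0).
\label{ldp}
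\end{equation}

To prove it, note that $2\theta$ is uniform modulo $2\pi$. Hence $-S_n$ has the same law as $\sum_{t=0}^{n-1}(2v_t-1)$. For $\lambda>0$, the function $f(v)=e^{\lambda(2v-1)}$ belongs to family (b), and $\av f=M(\lambda)$. Eqs.~(\ref{de}) and (\ref{gain}) give
\begin{equation}
\av{e^{-\lambda S_n}}\le(1-\gamma_k(\lambda))^{\lfloor n/2\rfloor}M(\lambda)^n
\label{mgf}
\end{equation}
for every $n$, where
\[
\gamma_k(\lambda)=\frac12\Bigl(1-\frac1{M(\lambda)}\Bigr)
\Bigl(1-\frac1{kM(\lambda)}\sum_{j=0}^{k-1}e^{-\lambda\cos((2j+1)\pi/k)}\Bigr).
\]
Since $f^{(k)}>0$, the function $L_kf$ is not constant, and so $\gamma_k(\lambda)>0$. For example, $\gamma_2(\lambda)=\frac12(1-1/M(\lambda))^2$.

The function $M$ is even, and $(\log M)'$ maps $(0,\infty)$ increasingly onto $(0,1)$. For $-1<\rho<0$ there is therefore a $\lambda>0$ with $\widetilde I(\rho)=-\lambda\rho-\log M(\lambda)$. With this $\lambda$, Eq.~(\ref{mgf}) yields
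\begin{equation}
I_k(\rho)\ge-\lambda\rho-\Lambda_k(-\lambda)\ge\widetilde I(\rho)-\tfrac12\log(1-\gamma_k(\lambda))>\widetilde I(\rho).
\label{gap}
\end{equation}
This proves Eq.~(\ref{ldp}) with an explicit gap.

\section{Conclusion}
\label{sec:conc}

We compared joint moments of the orbit of $z\mapsto z^k$ with those of independent samples, for any number of times. The following five theorems were proved.

\subsection*{Theorems:}
\begin{enumerate}
\item The sign of every two-time covariance of powers of $x$ and $y$ is given by Eq.~(\ref{sign}) for integer powers, and by Eq.~(\ref{real}) for real absolute powers. The first conjecture of \cite{Sato} holds exactly when $p<q$ or $k$ is odd. The second holds exactly when $k$ is even.

\item Let $k$ be even. For admissible $f_0,\ldots,f_n$,
\[
\av{\prod_{t=0}^nf_t(\xi_t)}\le\prod_{t=0}^n\av{f_t},
\]
and the weighted forms in Eqs.~(\ref{main}) and (\ref{mixed}) hold. For equal factors, either the mean factorizes for all $n$, or Eq.~(\ref{gain}) holds with $\delta\eta>0$.

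\item Let $k$ be even. Eq.~(\ref{sine}) holds for all exponents in $\mathcal A=\{0\}\cup[2,4]\cup[6,8]\cup\cdots$, and for no larger set of non-negative exponents. Its equality cases are those of Eq.~(\ref{eq}).

\item For every $k\ge2$, the inequality is reversed for factors in $\mathcal B$. In particular it is reversed for the factors $|y_t|^{a_t}$ with $0\le a_t\le2$.

\item For even $k$, the chaotic Monte Carlo sums of Sec.~\ref{sec:mc} satisfy Eqs.~(\ref{mom}) and (\ref{tail}) for every sample size. The rate function of the lacunary cosine sum satisfies $I_k>\widetilde I$ on $(-1,0)$, with the gap in Eq.~(\ref{gap}). This completes the proof of Conjecture 2.2 of \cite{AGKPR}.
\end{enumerate}

For even $k$, the sine component is thus antithetic jointly in all times, for the stated classes of integrands. The improvement in tail probability is one-sided: for $\varphi(v)=v$, the lower tail of $\Sigma_n$ is heavier than under independence, by Theorem B of \cite{AGKPR}.

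\end{document}
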